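\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ug}{\underline\gamma}
\newcommand{\og}{\overline\gamma}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\Vg}{\mathcal{V}^+_\gamma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Finite Dimensionality and Electroneutrality]{A Short Proof of Finite Dimensionality and Electroneutrality in Nonequilibrium Electroconvection}
\author{Claude}
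\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F.-N. Lee proved that the three dimensional Nernst-Planck-Stokes system, with two ionic species and arbitrary Dirichlet data, has a global attractor of finite fractal dimension, and that its solutions become electroneutral on average as the Debye length tends to zero. We give a short proof of these results that takes only local well-posedness as given. It starts from the exponential decay of the $L^4$ distance of the concentrations to an interval containing their boundary values, an estimate in which the fluid plays no role. The argument also improves the bound on the mean square charge density from $\ep^{1/3}$ to the optimal $\ep^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb{R}^3$ be a bounded domain with smooth boundary, filled with a fluid that carries two ionic species of valences $z_1=1$ and $z_2=-1$. The Nernst-Planck-Stokes (NPS) system for the concentrations $c_i\ge0$, the electrical potential $\Phi$ and the velocity $u$ is
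\begin{gather}
\pa_t c_i+u\cdot\na c_i=D_i\dv(\na c_i+z_ic_i\na\Phi),\quad i=1,2,\label{np}\\
-\ep\Delta\Phi=\rho=c_1-c_2,\label{pois}\\
\pa_t u-\nu\Delta u+\na p=-K\rho\na\Phi,\quad \dv u=0.\label{stokes}
\end{gather}
The diffusivities $D_i$, the viscosity $\nu$, the coupling constant $K$ and the permittivity $\ep$ are arbitrary positive numbers, and the Debye length is proportional to $\ep^{1/2}$. We prescribe
\begin{equation}\label{bc}
c_i=\gamma_i>0,\quad \Phi=W,\quad u=0\qquad\text{on }\pa\Omega,
\end{equation}
with $\gamma_i$ and $W$ smooth and independent of time.

When both functions $\log\gamma_i+z_iW$ are constant, the data are said to be in equilibrium. The system then has a decreasing free energy, which leads to convergence to a steady state \cite{abdo,ci} and to electroneutrality away from the boundary \cite{EN}. We make no such assumption. For general data, Constantin, Ignatova and Lee proved global regularity \cite{cil} and pointwise bounds that are uniform in $\ep$ \cite{EN,NPS}. Abdo and Ignatova \cite{ai} obtained a finite dimensional attractor for the forced Navier-Stokes version of the system on the two dimensional torus, and Fang and Ito \cite{fi} had earlier studied attractors for drift-diffusion equations without a fluid.

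Our subject is the work of Lee \cite{lee}, who showed that \eqref{np}--\eqref{bc} has a global attractor of finite fractal dimension, and that late time averages of $\|\rho\|_{L^2}^2$ are $O(\ep^{1/3})$. We know of no other proof of these results. The purpose of this paper is to give a simpler one.

The attractor is treated in Section \ref{FD}. The proof in \cite{lee} begins with a coupled energy inequality from \cite{cil} and bootstraps it to an absorbing ball in $H^2$. It goes on to establish backward uniqueness, differentiability of the flow and decay of volume elements, and concludes by the dimension theory in \cite{cf}. None of these steps is needed here. We first bound the concentrations in $L^4$ with no information on the velocity (Lemma \ref{trunc}). The Stokes and Nernst-Planck equations can then be estimated one after the other, as if they were linear. One more estimate, on the difference of two solutions, shows that the solution map is Lipschitz from $L^2$ to $H^1$, and this yields both the attractor and the bound on its dimension.

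The tools are classical. Lemma \ref{trunc} is an integral form, with a decay rate, of the maximum principle of \cite{EN,NPS}. Truncations of this kind are familiar in semiconductor theory \cite{gg,jp}, and the weights $1/D_i$ that give the drift terms a sign are used in the quadratic estimates of \cite{cil}. The passage from a smoothing estimate for differences to finite dimension goes back to Ladyzhenskaya \cite{lad}. We use it in the form of Efendiev, Miranville and Zelik \cite{emz} (see \cite{cs} for a survey), and include the few lines of proof.

Electroneutrality is treated in Section \ref{EN}. The proof in \cite{lee} uses two entropy estimates, together with the pointwise bounds, the steady states and a log-Sobolev type inequality from \cite{NPS}. We read the pointwise bounds off Lemma \ref{trunc} and use a single entropy estimate, for the free energy of \cite{cil}. The additional step is an elementary inequality at fixed time (Proposition \ref{charge}), which bounds $\rho$ by the dissipation and makes steady states unnecessary. It uses a cutoff at the Debye length, as is done for equilibria in \cite{EN}, and it gives the rate $\ep^{1/2}$, which is optimal (Remark \ref{sharp}). For entropy methods and boundary layers in the quasineutral limit without a fluid, see \cite{jp,peng}.

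Section \ref{pre} fixes notation and recalls the linear estimates. The only result on the NPS system that we quote is local well-posedness (Theorem \ref{local}).

\section{Preliminaries}\label{pre}

The letter $C$ stands for positive constants determined by $\Omega$, the parameters and the boundary data. A subscript records any further dependence. Let $\Gamma_i$ and $\Phi_W$ be the harmonic extensions of $\gamma_i$ and $W$, and put
\[
\ug=\min_i\min_{\pa\Omega}\gamma_i>0,\qquad \og=\max_i\max_{\pa\Omega}\gamma_i,\qquad \phi=\Phi-\Phi_W.
\]
Then $\ug\le\Gamma_i\le\og$, and $\phi$ solves $-\ep\Delta\phi=\rho$ with zero boundary values. Elliptic regularity and the embedding $W^{1,4}\subset L^\infty$ give
\begin{equation}\label{ell}
\|\na\phi\|_{L^\infty}\le C\|\rho\|_{L^4}.
\end{equation}

Let $H$ and $V$ be the closures of the divergence free test fields in $L^2$ and $H^1$, with $\|u\|_V=\|\na u\|_{L^2}$. Let $\mathbb P$ be the Leray projection and $A=-\mathbb P\Delta$ the Stokes operator. Triples $w=(c_1,c_2,u)$ are measured in
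\[
\mH=L^2\times L^2\times H,\qquad \mV=H^1\times H^1\times V,\qquad \mH^2=H^2\times H^2\times(H^2\cap V).
\]
The embedding $\mV\subset\mH$ is compact. We also write $\mV_0=H^1_0\times H^1_0\times V$ and
\[
\mV^+=\{w\in\mV : c_1,c_2\ge0\},\qquad \Vg=\{w\in\mV^+ : c_i=\gamma_i\text{ on }\pa\Omega,\ i=1,2\}.
\]

The operator $\bA=(-D_1\Delta,-D_2\Delta,\nu A)$, with domain $\mH^2\cap\mV_0$, is positive and self-adjoint in $\mH$. The norms $\|\bA^{1/2}v\|_\mH$ and $\|v\|_\mV$ are equivalent on $\mV_0$, and so are $\|\bA v\|_\mH$ and $\|v\|_{\mH^2}$ on the domain (see \cite{cf} for the Stokes part). If $v\in L^2(0,T;\mH^2\cap\mV_0)$ and $\pa_tv+\bA v=f\in L^2(0,T;\mH)$, then $v\in C([0,T];\mV_0)$, and testing with $\bA v$ gives
\begin{equation}\label{lin}
\frac{d}{dt}\|\bA^{1/2}v\|_\mH^2+\|\bA v\|_\mH^2\le\|f\|_\mH^2.
\end{equation}
Since $\bA$ is diagonal, this also holds for each of the three components separately.

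In terms of $v=w-(\Gamma_1,\Gamma_2,0)$, the NPS system reads $\pa_tv+\bA v=N(w)$, where $N=(N_1,N_2,N_u)$ and
\begin{equation}\label{N}
N_i(w)=(D_iz_i\na\Phi-u)\cdot\na c_i-\frac{D_iz_i}{\ep}c_i\rho,\qquad N_u(w)=-K\mathbb P(\rho\na\Phi).
\end{equation}
A \emph{strong solution} on $[0,T]$ is a solution of \eqref{np}--\eqref{bc} in $L^\infty(0,T;\mV)\cap L^2(0,T;\mH^2)$. For such a solution $N(w)\in L^2(0,T;\mH)$, so that $\pa_tw\in L^2(0,T;\mH)$ and $w\in C([0,T];\mV)$. In particular its initial concentrations necessarily have the traces $\gamma_i$.

\section{The Global Attractor and Its Fractal Dimension}\label{FD}

We take the following local result from \cite[Section 2]{cil}.

\begin{thm}\label{local}
For each $w_0\in\Vg$ there is a unique strong solution with $w(0)=w_0$, on a time interval whose length is bounded below in terms of $\|w_0\|_\mV$. The concentrations stay nonnegative for as long as the strong solution exists.
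\end{thm}

We write $w(t)=S(t)w_0$. Proposition \ref{main} below shows in particular that solutions are global, so $S(t)$ is a semigroup on $\Vg$. We ask of an attractor the same five properties as \cite{lee}.

\begin{defi}\label{GA}
A set $\mA\subset\Vg$ is a global attractor if
\begin{enumerate}
\item it is compact in $\mV$;
\item $S(t)\mA=\mA$ for every $t\ge0$;
\item it contains every $\mV$-bounded set $E\subset\Vg$ such that $S(t)E=E$ for every $t\ge0$;
\item $\dist_\mV(S(t)w_0,\mA)\to0$ as $t\to\infty$, for every $w_0\in\Vg$;
\item it is connected in $\mV$.
\end{enumerate}
Its fractal dimension is $d_f(\mA)=\limsup_{r\to0}\log n_\mA(r)/\log(1/r)$, where $n_\mA(r)$ is the least number of balls of radius $r$ in $\mV$ that cover $\mA$.
\end{defi}

\begin{thm}\label{exist}
The system \eqref{np}--\eqref{bc} has a global attractor $\mA$. The convergence in property (4) is uniform for $w_0$ in $\mV$-bounded sets.
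\end{thm}

\begin{thm}\label{dim}
The dimension $d_f(\mA)$ is finite, with a bound determined by $\Omega$, the parameters and the boundary data.
\end{thm}

In \cite{lee} the phase space is written as $\mV^+$, and the trace condition that strong solutions force on their data is left implicit. Both theorems remain true on all of $\mV^+$; see Remark \ref{incomp}.

\subsection{Proof of Theorem \ref{exist}}

We need two properties of the solution map.

\begin{prop}\label{main}
There is a constant $R$, independent of initial data, for which the following holds. Let $M>0$, and let $w_0,\bar w_0\in\Vg$ have $\mV$ norm at most $M$.
\begin{enumerate}
\item[(I)] (Absorbing ball) The solution $w(t)=S(t)w_0$ is global, and
\begin{equation}\label{bound}
\|w(t)\|_\mV^2+\int_t^{t+1}\|w(s)\|_{\mH^2}^2\,ds\le C_M,\qquad t\ge0.
\end{equation}
Moreover, there is $T_M>0$ such that $\|w(t)\|_\mV\le R$ for $t\ge T_M$.
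\item[(II)] (Smoothing) For every $t>0$,
\begin{equation}\label{smooth}
\|S(t)w_0-S(t)\bar w_0\|_\mV\le C_{M,t}\|w_0-\bar w_0\|_\mH.
\end{equation}
\end{enumerate}
\end{prop}

The structure of the nonlinearity enters the proof through the next lemma.

\begin{lemma}\label{trunc}
Let $I\supset[\ug,\og]$ be a compact interval. Along a strong solution with $c_i\ge0$, the quantity
\[
Y_I(t)=\sum_{i=1}^2\frac1{D_i}\int_\Omega\dist(c_i(t,x),I)^4\,dx
\]
satisfies $Y_I'+\kappa Y_I\le0$. Here $\kappa=3\lambda_1\min_iD_i$, and $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$.
\end{lemma}

\begin{proof}
Let $\delta(s)=\dist(s,I)$ and $F=\delta^4$, so that $F\in C^2$ and $F''=12\delta^2$. The function
\[
G(s)=\int_{\ug}^s rF''(r)\,dr
\]
is nondecreasing on $[0,\infty)$. The $C^1$ functions $F'$, $G$ and $\delta^2$ vanish on $I$. For almost every $t$ we have $c_i\in H^2\subset L^\infty$, and therefore $F'(c_i),G(c_i),\delta(c_i)^2\in H^1_0$.

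We test \eqref{np} with $F'(c_i)/D_i$. The chain rule in time applies because $\pa_tc_i$ and $F'(c_i)$ lie in $L^2(0,T;L^2)$. The transport term is a multiple of $\int_\Omega u\cdot\na F(c_i)\,dx=0$. By \eqref{pois}, the drift term is
\[
-z_i\int_\Omega c_iF''(c_i)\na c_i\cdot\na\Phi\,dx=-z_i\int_\Omega\na G(c_i)\cdot\na\Phi\,dx=-\frac{z_i}{\ep}\int_\Omega\rho\,G(c_i)\,dx.
\]
Since $F''(c_i)|\na c_i|^2=3|\na(\delta(c_i)^2)|^2$, the sum over $i$ is
\[
Y_I'+3\sum_{i=1}^2\|\na(\delta(c_i)^2)\|_{L^2}^2=-\frac1\ep\int_\Omega(c_1-c_2)\big(G(c_1)-G(c_2)\big)\,dx\le0.
\]
Poincar\'e's inequality for $\delta(c_i)^2$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
We write $Q$ for any function of the form $C+C_Me^{-t/C}$. Sums, products and positive powers of such functions are bounded by functions of the same form. By Gr\"onwall's inequality, $y'+y/C\le Q$ and $y(0)\le C_M$ imply $y\le Q$. In Steps 1 and 2 we work on the maximal interval of existence.

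\textbf{Step 1. The velocity.} Lemma \ref{trunc} with $I=[\ug,\og]$ gives $\|c_i\|_{L^4}\le Q$. Hence $\|\na\Phi\|_{L^\infty}\le Q$ by \eqref{ell}, and $\|N_u(w)\|_H\le Q$. The Stokes component of \eqref{lin} then gives $\|u\|_V\le Q$.

\textbf{Step 2. The absorbing ball.} By Step 1 and the Gagliardo-Nirenberg inequality $\|\na c\|_{L^3}\le C\|c\|_{L^2}^{1/4}\|c\|_{H^2}^{3/4}$,
\[
\|N_i(w)\|_{L^2}\le\|D_iz_i\na\Phi-u\|_{L^6}\|\na c_i\|_{L^3}+C\|c_i\|_{L^4}\|\rho\|_{L^4}\le Q\big(1+\|\bA v\|_\mH^{3/4}\big).
\]
We insert this in \eqref{lin} and use Young's inequality:
\begin{equation}\label{key}
\frac{d}{dt}\|\bA^{1/2}v\|_\mH^2+\frac12\|\bA v\|_\mH^2\le Q.
\end{equation}
It follows that $\|w\|_\mV\le Q$. This makes the solution global, by Theorem \ref{local}, and it provides $R$ and $T_M$. Integrating \eqref{key} over $[t,t+1]$ completes the proof of (I).

\textbf{Step 3. Smoothing.} Let $\bar w=S(t)\bar w_0$, and mark differences by a tilde, as in $\tilde w=w-\bar w$. Then $\tilde w$ takes values in $\mV_0$ and solves $\pa_t\tilde w+\bA\tilde w=f$, where
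\begin{align*}
f_i&=(D_iz_i\na\Phi-u)\cdot\na\tilde c_i+(D_iz_i\na\tilde\phi-\tilde u)\cdot\na\bar c_i-\frac{D_iz_i}{\ep}(\tilde c_i\rho+\bar c_i\tilde\rho),\\
f_u&=-K\mathbb P(\tilde\rho\na\Phi+\bar\rho\na\tilde\phi).
\end{align*}
Set $E_0=\|\tilde w\|_\mH^2$ and $E_1=\|\bA^{1/2}\tilde w\|_\mH^2$. In the first product we put $\na\tilde c_i$ in $L^2$ and its coefficient in $L^\infty$. In all the others we put the difference in $L^6$ and its coefficient in $L^3$. By \eqref{ell} and Sobolev embedding,
\[
\|f\|_\mH\le gE_1^{1/2},\qquad g=C(1+\|w\|_{\mH^2}+\|\bar w\|_{\mH^2}).
\]
Testing with $\tilde w$ gives $E_0'+2E_1\le2g(E_0E_1)^{1/2}\le E_1+g^2E_0$, while \eqref{lin} gives $E_1'\le g^2E_1$. Therefore
\[
(E_0+tE_1)'\le g^2(E_0+tE_1).
\]
By \eqref{bound}, $\int_0^tg^2\,ds\le C_M(1+t)$. Thus $tE_1(t)\le e^{C_M(1+t)}E_0(0)$, which is (II).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
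The set $B=\{w\in\Vg:\|w\|_\mV\le R\}$ is nonempty, convex and weakly compact in $\mV$, so it is compact and connected in $\mH$. Let $T=T_R$ and $\Sigma=S(T)$. By Proposition \ref{main}, with $L=C_{R,T}$,
\begin{equation}\label{Sigma}
\Sigma B\subset B,\qquad \|\Sigma w-\Sigma\bar w\|_\mV\le L\|w-\bar w\|_\mH\quad\text{for }w,\bar w\in B.
\end{equation}
Hence the sets $B_n=\Sigma^nB$, $n\ge1$, decrease, and they are compact and connected in $\mV$. Their intersection
\[
\mA=\bigcap_{n\ge1}B_n
\]
is therefore nonempty, compact and connected in $\mV$, and each $\mV$-neighborhood of $\mA$ contains some $B_n$. This gives (1) and (5). Clearly $\Sigma\mA\subset\mA$. Conversely, for $w\in\mA$ the sets $B_n\cap\Sigma^{-1}\{w\}$ are nonempty, compact and decreasing, so they have a common point. Thus $\Sigma\mA=\mA$.

If $E\subset\Vg$ is bounded by $M$ in $\mV$, then
\[
S(t)E=\Sigma^nS(t-nT)E\subset B_n\qquad\text{for }t\ge T_M+nT.
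\]
This proves (4), uniformly on $E$. Taking for $t$ a large multiple of $T$, we also see that every bounded $E$ with $\Sigma E=E$ lies in $\mA$, which proves (3). The last observation applies to $E=S(t)\mA$, because this set is bounded by \eqref{bound} and $\Sigma$ commutes with $S(t)$. So $S(t)\mA\subset\mA$ for all $t\ge0$. Finally, for $nT\ge t$ we have $\mA=S(t)S(nT-t)\mA\subset S(t)\mA$, and (2) follows.
\end{proof}

\subsection{Proof of Theorem \ref{dim}}

The dimension bound is a direct consequence of \eqref{Sigma}.

\begin{proof}
By the compactness of $\mV\subset\mH$, the closed unit ball of $\mV$ is the union of finitely many sets, say $m$, of $\mH$-diameter at most $1/(2L)$. The number $m$ depends only on $\Omega$ and $L$. By translation and scaling, a set $E\subset B$ of $\mV$-diameter at most $r$ is the union of $m$ sets of $\mH$-diameter at most $r/(2L)$. By \eqref{Sigma}, $\Sigma E$ is then the union of $m$ subsets of $B$ of $\mV$-diameter at most $r/2$.

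Starting from $E=B$ and iterating, we cover $B_n\supset\mA$ by $m^n$ sets of $\mV$-diameter at most $2^{1-n}R$. So $n_\mA(r)\le m^n$ whenever $r>2^{1-n}R$, and $d_f(\mA)\le\log_2m$.
\end{proof}

\begin{rem}\label{incomp}
Data in $\mV^+\setminus\Vg$ have no strong solution up to $t=0$, but $S(t)$ extends to them by continuity, and the attractor is unchanged. To see this, note that Step 1 and \eqref{key} use only a bound $M$ on the data in $X=L^4\times L^4\times V$. For data in $\Vg$ with such a bound we have two further estimates.

First, $y=\|\bA^{1/2}v\|_\mH^2\le\|v\|_\mH\|\bA v\|_\mH\le C_M\|\bA v\|_\mH$. So \eqref{key} gives $y'+y^2/C_M\le C_M$, whence $y(t)\le C_M(1+1/t)$. Second, in Step 3 we may write
\[
f_i=\dv\big(\tilde c_i(D_iz_i\na\Phi-u)+\bar c_i(D_iz_i\na\tilde\phi-\tilde u)\big).
\]
The field in parentheses and $f_u$ are bounded in $L^2$ by $C_M\|\tilde w\|_{L^4}\le C_ME_0^{1/8}E_1^{3/8}$. So $E_0'+2E_1\le C_ME_0^{1/8}E_1^{7/8}$, whence $E_0'\le C_ME_0$.

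Any $w_0\in\mV^+$ is the limit in $X$ of data $w_0^n\in\Vg$: replace $c_i$ by $(1-\chi_n)c_i+\chi_n\Gamma_i$, where $\chi_n=(1-n\dist(x,\pa\Omega))_+$. By the second estimate, $S(t)w_0^n$ converges in $\mH$, locally uniformly in $t\ge0$, to a limit $S(t)w_0$ that does not depend on the approximation. By the first, $S(s)w_0\in\Vg$ and $\|S(s)w_0\|_\mV^2\le C_M(1+1/s)$ for $s>0$. By \eqref{smooth}, $S(t+s)w_0=S(t)S(s)w_0$, so the limit is a strong solution for positive times. As $S(1)$ maps bounded subsets of $\mV^+$ to bounded subsets of $\Vg$, properties (3) and (4) hold with $\mV^+$ in place of $\Vg$.
\end{rem}

\section{Electroneutrality in Space-time Average}\label{EN}

We now follow the dependence on $\ep$. In this section, constants $C$ are independent of $\ep$ as well as of the initial data.

\begin{thm}\label{neutral}
There is a constant $C_*$, independent of $\ep$ and of initial data, with the following property. For every global strong solution of \eqref{np}--\eqref{bc} with $c_i\ge0$ there is a time $T^\ep$ such that
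\begin{equation}\label{avg}
\frac1\tau\int_T^{T+\tau}\|\rho(s)\|_{L^2}^2\,ds\le C_*\min\Big\{1,\ \ep^{1/2}+\frac\ep\tau\Big\}\qquad\text{for all }T\ge T^\ep,\ \tau>0.
\end{equation}
In particular, the left side is at most $2C_*\ep^{1/3}$ when $\tau\ge\ep^{2/3}$, and
\begin{equation}\label{limsup}
\limsup_{t\to\infty}\frac1t\int_0^t\|\rho(s)\|_{L^2}^2\,ds\le C_*\min\{1,\ep^{1/2}\}\le C_*\ep^{1/3}.
\end{equation}
\end{thm}

The two bounds by $\ep^{1/3}$ are those of \cite[Theorem 4]{lee}. We begin by recovering from Lemma \ref{trunc} the pointwise bounds of \cite{NPS}, in the form we need.

\begin{lemma}\label{point}
For each such solution there is a time $t_0$ such that $\ug/2\le c_i\le2\og$ in $\Omega$ for $t\ge t_0$ and $i=1,2$.
\end{lemma}

\begin{proof}
By \eqref{bound}, there are times $t_n\to\infty$ along which $c_1$ and $c_2$ are bounded in $H^2$. This space embeds compactly in $C(\overline\Omega)$, so we may assume that both sequences $c_i(t_n)$ converge uniformly. The limits take values in $[\ug,\og]$, because $Y_{[\ug,\og]}(t_n)\to0$ by Lemma \ref{trunc}. Hence $Y_{[\ug/2,\,2\og]}$ vanishes at some time $t_0$. By Lemma \ref{trunc} again, it vanishes from then on.
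\end{proof}

For $t\ge t_0$ we split the electrochemical potential $\log c_i+z_i\Phi$ as $\theta_i+h_i$, where
\[
\theta_i=\log\frac{c_i}{\Gamma_i}+z_i\phi\in H^1_0,\qquad h_i=\log\Gamma_i+z_i\Phi_W.
\]
The functions $h_i$ are smooth and do not depend on $t$ or $\ep$. The free energy and its dissipation are
\begin{align*}
\mE&=\sum_{i=1}^2\int_\Omega\Big(c_i\log\frac{c_i}{\Gamma_i}-c_i+\Gamma_i\Big)dx+\frac\ep2\|\na\phi\|_{L^2}^2+\frac1{2K}\|u\|_H^2\ge0,\\
\mD&=\sum_{i=1}^2D_i\int_\Omega c_i|\na\theta_i|^2\,dx+\frac\nu K\|u\|_V^2.
\end{align*}

\begin{prop}\label{charge}
If $\ep\le1$ and $t\ge t_0$, then
\begin{equation}\label{coer}
\|\rho\|_{L^2}^2+\ep\|\na\phi\|_{L^2}^2\le C(\ep^{1/2}+\ep\mD).
\end{equation}
\end{prop}

\begin{proof}
Let $\ell=\log(\Gamma_1/\Gamma_2)$ and $\chi=(1-\ep^{-1/2}\dist(x,\pa\Omega))_+$. By the definition of $\theta_i$,
\begin{equation}\label{PB}
\log\frac{c_1}{c_2}+2\phi=\eta+\chi\ell,\qquad\text{where }\eta=\theta_1-\theta_2+(1-\chi)\ell\in H^1_0.
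\end{equation}
The support of $\chi$ has measure at most $C\ep^{1/2}$, and $|\na\chi|\le\ep^{-1/2}$. Together with $c_i\ge\ug/2$, this gives
\[
\|\chi\ell\|_{L^2}^2\le C\ep^{1/2},\qquad \|\na\eta\|_{L^2}^2\le C(\mD+\ep^{-1/2}).
\]
We multiply \eqref{PB} by $\rho=-\ep\Delta\phi$ and integrate. Since $c_i\le2\og$, we have $\rho\log(c_1/c_2)\ge\rho^2/(2\og)$, and so
\[
\frac1{2\og}\|\rho\|_{L^2}^2+2\ep\|\na\phi\|_{L^2}^2\le\ep\|\na\phi\|_{L^2}\|\na\eta\|_{L^2}+\|\rho\|_{L^2}\|\chi\ell\|_{L^2}.
\]
Young's inequality now yields \eqref{coer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neutral}]
Let $t\ge t_0$. Lemma \ref{point} gives $\|\rho\|_{L^2}^2\le C$, so it remains to prove the bound $C(\ep^{1/2}+\ep/\tau)$ for $\ep\le1$.

We have $\na c_i+z_ic_i\na\Phi=c_i\na(\theta_i+h_i)$. The time derivative of the first two terms of $\mE$ is $\sum_i\int_\Omega\theta_i\,\pa_tc_i\,dx$, and by \eqref{np}
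\[
\int_\Omega\theta_i\,\pa_tc_i\,dx=\int_\Omega c_iu\cdot\na\theta_i\,dx-D_i\int_\Omega c_i\na(\theta_i+h_i)\cdot\na\theta_i\,dx.
\]
Also, $\rho\na\Phi$ differs from $\sum_ic_i\na(\theta_i+h_i)$ by the gradient of $c_1+c_2$. Testing \eqref{stokes} with $u/K$ therefore gives
\[
\frac1{2K}\frac{d}{dt}\|u\|_H^2+\frac\nu K\|u\|_V^2=-\sum_{i=1}^2\int_\Omega c_iu\cdot\na(\theta_i+h_i)\,dx.
\]
We add these identities and use $c_i\le2\og$ and Poincar\'e's inequality for $u$:
\begin{equation}\label{energy}
\mE'+\mD=-\sum_{i=1}^2\int_\Omega c_i(u+D_i\na\theta_i)\cdot\na h_i\,dx\le C\mD^{1/2}\le\frac12\mD+C.
\end{equation}

The three terms of $\mE$ are bounded by $C(1+\mD)$, by Lemma \ref{point}, Proposition \ref{charge} and Poincar\'e's inequality, respectively. Hence $\mE'+\mE/C\le C$, and there is $T^\ep\ge t_0$ such that $\mE\le C$ on $[T^\ep,\infty)$. Integrating \eqref{energy}, we obtain
\begin{equation}\label{diss}
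\frac1\tau\int_T^{T+\tau}\mD\,ds\le C\Big(1+\frac1\tau\Big),\qquad T\ge T^\ep,\ \tau>0.
\end{equation}
The average of \eqref{coer} over $[T,T+\tau]$ now gives \eqref{avg}. Letting $\tau\to\infty$ gives \eqref{limsup}, since $\|\rho\|_{L^2}$ is bounded on $[0,T^\ep]$.
\end{proof}

\begin{rem}\label{sharp}
If $\gamma_1\not\equiv\gamma_2$, the exponent $1/2$ is attained by every solution. Let $\ep\le1$, $T\ge T^\ep$ and $\tau\ge\ep^{1/2}$. From $\na c_i=c_i\na(\theta_i+\log\Gamma_i-z_i\phi)$ and \eqref{coer} we get $\|\rho\|_{H^1}^2\le C(\ep^{-1/2}+\mD)$. By \eqref{diss}, the average of $\|\rho\|_{H^1}^2$ over $[T,T+\tau]$ is at most $C\ep^{-1/2}$. We average the trace inequality $\|\gamma_1-\gamma_2\|_{L^2(\pa\Omega)}^2\le C\|\rho\|_{L^2}\|\rho\|_{H^1}$ and apply the Cauchy-Schwarz inequality in time to find
\[
\frac1\tau\int_T^{T+\tau}\|\rho(s)\|_{L^2}^2\,ds\ge\frac{\ep^{1/2}}{C}\|\gamma_1-\gamma_2\|_{L^2(\pa\Omega)}^4.
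\]
\end{rem}

\end{document}
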